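\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hn}{\hat n}

\title{Tight Price of Anarchy Bounds for Cost Sharing with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cost-sharing protocol must steer selfish users toward a cheap network without knowing who will show up. Gkatzelis, Kollias, Sgouritsa and Tan showed that a prediction of the demand helps, both in multicast games and in symmetric games over series-parallel graphs. We determine how the price of anarchy depends on the prediction error in both settings.

For multicast games with $\delta$ outliers and total distance error $D$, their bound is $4+6D/\OPT+O(\log\delta)$. Our main result is a budget-balanced protocol that achieves $2+\eps+O_\eps(\log(1+\delta+D/\OPT))$. The dependence on the distance error improves exponentially, and it matches the lower bound for universal budget-balanced protocols. For series-parallel graphs we lower the price of anarchy under a correct prediction from $4$ to $1+\eps$, with an asymptotically optimal guarantee under incorrect ones. We also show that this result cannot be extended to general graphs: on a planar graph with twelve vertices, no protocol has a bounded price of anarchy, even with at most eight players.
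\end{abstract}

\section{Introduction}
In a network cost-sharing game, each of $n$ players picks a path from a source to her terminal, and a protocol divides the cost of every edge among its users. The designer wants all equilibria to be cheap, that is, she wants a small \emph{price of anarchy} (PoA). A \emph{resource-aware} protocol may depend on the whole network, but each edge sees only its own users. Not knowing the other players is expensive. In multicast games, a budget-balanced protocol that knows the terminals achieves a PoA of $2$~\cite{CRV}, whereas without this knowledge the answer is $\Theta(\log n)$~\cite{CS}.

Gkatzelis, Kollias, Sgouritsa and Tan~\cite{GKST} supplied the protocol with an untrusted prediction of the demand. Their protocols have PoA at most $4$ when the prediction is right (\emph{consistency}) and keep the usual worst-case guarantees when it is arbitrary (\emph{robustness}). In between, the guarantees deteriorate quickly. Once the total distance between the terminals and their predicted locations reaches $\log n$ times the optimal cost, their multicast bound is no better than having no prediction. This happens when each terminal is misplaced by only a $(\log n)/n$ fraction of the optimal cost. We therefore ask:

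\begin{center}
\emph{What is the best possible dependence of the price of anarchy on the prediction error,\\ and can predictions help in every network?}
\end{center}

\subsection{Our Results}
Throughout, $\eps\in(0,1]$ is chosen by the designer, logarithms are binary, and $O(\cdot)$ hides absolute constants.

\medskip
\textbf{Symmetric Games with General Cost Functions (Section~\ref{sec:sym}).}
Here the prediction $\hn$ is the number of players and the error is $\delta=|n-\hn|$. For series-parallel graphs, the bound of~\cite{GKST} is $\min\{4(\delta+1),4n\}$. We refine their mechanism to obtain consistency $1+\eps$ and PoA $O(1/\eps+\min\{\delta,n\})$. At $\eps=1$ our bound is never larger than theirs. We then prove that both terms are necessary for every stable protocol with this consistency, already on parallel links.

An extension to more general graphs is posed as an open direction in~\cite{GKST}. We show that it is impossible in general. On a fixed planar graph, no function of $n$ and $\hn$ bounds the PoA of any stable protocol, even with overcharging.

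\medskip
\textbf{Multicast Games over General Graphs (Section~\ref{sec:multi}).}
Here the prediction is a set of terminals. Its error consists of a number $\delta$ of outliers and a total distance $D$ for the remaining terminals. The bound of~\cite{GKST} is $4+6D/\OPT+O(\log\delta)$. Our main result is a budget-balanced ordered protocol with consistency $2+\eps$, robustness $O(\log n)$, and PoA
\[
O\!\left(\frac1\eps+\log\Big(1+\delta+\frac{D}{\OPT}\Big)\right).
\]
For fixed $\eps$, this is $O(\log\log n)$ in the example above, and it is $o(\log n)$ whenever $\delta+D/\OPT=n^{o(1)}$. The logarithm is necessary in each error parameter for the budget-balanced protocols considered in~\cite{CS}, and no ordered protocol has consistency below $2$.

The protocol of~\cite{GKST} orders the players along a minimum spanning tree of the predicted points. This tree can be longer than the optimum by about $D$, which is the source of the linear term. We instead order the players along a tree that contains a nested family of increasingly coarse summaries of the prediction. One of these summaries is short and passes near most of the true terminals. A packing argument then shows that the players who are not close to it pay only a logarithmic multiple of the optimum in total.

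\subsection{Related Work}
The design of cost-sharing protocols for networks began with Chen, Roughgarden and Valiant~\cite{CRV}. Resource-aware protocols were studied for multicast games in~\cite{CS}, for scheduling games in~\cite{CGS}, and for networks with convex or concave costs in~\cite{CGLS}. The lower bounds with overcharging in the last two papers are $\Omega(\sqrt n)$, and our parallel-link instances use capacitated constant costs, as in~\cite{CGS}. Guiding a protocol by a doubling online algorithm is due to Gkatzelis, Pountourakis and Sgouritsa~\cite{GPS}. The closest work is~\cite{GKST}, whose mechanism and analysis we adapt in Section~\ref{sec:sp}. Predictions have since been used in coordination mechanisms for congestion games~\cite{CCSV}, which is a different model.

For online Steiner tree with predicted terminals, Xu and Moseley~\cite{XM} obtain a ratio logarithmic in the number of mispredicted terminals. Azar, Panigrahi and Touitou~\cite{APT} introduced the error pair used here, and their bound is also linear in $D$. Bernardini et al.~\cite{BLM} study a related covering error.

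Our multicast construction uses the light approximate shortest-path trees of Khuller, Raghavachari and Young~\cite{KRY}. The idea of joining a geometric sequence of rent-or-buy solutions by such trees comes from Goel and Post~\cite{GP}, who used it for buy-at-bulk network design. Our packing lemma refines the standard analysis of the greedy online Steiner tree algorithm~\cite{IW,AA}.

\section{Preliminaries}
A game is played on a connected undirected graph $G=(V,E)$ with a source $s$ by $n$ players from an infinite universe. Each player chooses a simple path from $s$ to her terminal. An edge $e$ with $\ell$ users costs $c_e(\ell)$, where $c_e$ is non-decreasing and $c_e(0)=0$. In a \emph{symmetric} game all players have the same terminal $t$. In a \emph{multicast} game the terminals are arbitrary and $c_e(\ell)=c_e>0$ for all $\ell\ge1$.

\medskip
\textbf{Cost-Sharing Protocol.} Given the graph, the costs and the prediction, a protocol fixes functions $\hat c_e\ge c_e$ with $\hat c_e(0)=0$. For every possible set $S$ of users of $e$, it splits $\hat c_e(|S|)$ into non-negative shares for the members of $S$. It is \emph{budget-balanced} if $\hat c=c$, and it \emph{overcharges} otherwise. We call $\hat c_e(1)$ the \emph{solo price} of $e$.

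\medskip
\textbf{Equilibria and Price of Anarchy.} In a pure Nash equilibrium (PNE), no player can lower her total share by changing her path. A protocol is \emph{stable} if a PNE exists for every set of players. The PoA of a game is the largest total payment in a PNE divided by the optimal cost $\OPT$ under the original costs $c$. We assume $\OPT>0$. A protocol is \emph{$\alpha$-consistent} if its PoA is at most $\alpha$ whenever the prediction is correct.

\medskip
\textbf{Ordered Protocol.} Given an order of the players, this protocol charges $\hat c_e(\ell)-\hat c_e(\ell-1)$ to the $\ell$-th user of $e$. A player's share depends only on her predecessors. Hence the PNE are exactly the profiles in which each player takes a cheapest path given her predecessors, and the protocol is stable.

\section{Symmetric Games with General Cost Functions}\label{sec:sym}
In this section $\hn\ge1$ is the predicted number of players, $\delta=|n-\hn|$, and $\OPT(q)$ is the optimal cost for $q$ players.

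\subsection{Cost-Sharing Mechanism for Series-Parallel Networks}\label{sec:sp}
A series-parallel graph is built from single edges by series and parallel compositions. We call the graphs that arise along the way its \emph{components}. A \emph{flow} $f$ is the load vector of a collection of $s$--$t$ paths, and $c(f)$ is its cost. For a component $C$, let $f_C$ be the number of these paths that cross $C$, and let $c(f|C)$ be the cost of $f$ on the edges of $C$. The following fact is standard; compare~\cite[Lemma~6]{GKST}.

\begin{lemma}\label{lem:path}
Let $f,g$ be flows and let $C$ be a component. If $f_C<g_C$, then some path through $C$ has $f_e<g_e$ on all its edges. If $f\le g$ and $f_C=g_C$, then $f=g$ on $C$.
\end{lemma}
\begin{proof}
Use induction on $C$. In a series composition both parts inherit the hypothesis. In a parallel composition, at least one part inherits the first hypothesis, and both parts inherit the second.
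\end{proof}

\paragraph{Cost-Sharing Mechanism.}
Let $q_0=\hn$. For $j\ge1$, let $q_j$ be the largest $q\ge0$ with $\OPT(q)\le\eps2^{-j}\OPT(\hn)$, and let $J$ be the first index with $q_J=0$. Start from $F^J=0$. For $j=J-1,\dots,0$, obtain $F^j$ from $F^{j+1}$ by adding $q_j-q_{j+1}$ paths. Each time, use Lemma~\ref{lem:path} to choose a path on which the current loads are below those of a fixed optimal flow for $q_j$ players. Then $c(F^j)\le c(F^{j+1})+\OPT(q_j)$. With $F=F^0$, this gives
\begin{equation}\label{eq:chain}
c(F^j)<\eps2^{1-j}\OPT(\hn)\quad(j\ge1),\qquad c(F)<(1+\eps)\OPT(\hn).
\end{equation}

Next we define penalties $w_C>c(F|C)$ from the top down, starting with $w_G=(1+\eps)\OPT(\hn)$. Both parts of a parallel composition inherit $w_C$. In a series composition we split $w_C$ between the parts so that both strict inequalities hold. The edge penalties along every path through $C$ then sum to $w_C$. We use the ordered protocol, with any order, for the costs
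\[
\hat c_e(\ell)=c_e(\ell)+w_e\max\{0,\ell-F_e\}.
\]

\begin{theorem}\label{thm:sp}
On series-parallel graphs this mechanism is stable, and its PoA is at most
\[
\begin{cases}
1+\eps&\text{if }n=\hn,\\
(2+\eps)(\delta+1)&\text{if }n>\hn,\\
\max\{2+2/\eps,\ 4\min\{\delta+1,n\}\}&\text{if }n<\hn.
\end{cases}
\]
\end{theorem}
\begin{proof}
Fix a PNE. We first show, by induction on the order, that the loads of the first $\min\{n,\hn\}$ players stay within $F$. Let $f\le F$ be the flow of a player's predecessors, with $f_G<\hn$. We claim that whenever $f_C<F_C$, each of her cheapest paths through $C$ uses only edges with $f_e<F_e$.

This is clear for an edge and is preserved by series composition. If $C$ is a parallel composition, Lemma~\ref{lem:path} lets her cross it for at most $c(F|C)<w_C$. A part $C'$ with $f_{C'}=F_{C'}$ has $f=F$ on every edge, so crossing it costs at least $w_C$. Thus a cheapest path uses a part with spare capacity, and the claim follows. By~\eqref{eq:chain}, this settles the case $n=\hn$.

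\paragraph{Underprediction case: $n>\hn$.}
The first $\hn$ players pay $c(F)\le w_G\le(1+\eps)\OPT(n)$. Every later player has a path on which the loads of her predecessors are below those of an optimal flow for $n$ players. She therefore pays at most $\OPT(n)+w_G\le(2+\eps)\OPT(n)$.

\paragraph{Overprediction case: $n<\hn$.}
The total payment is at most $c(F)$. If $\OPT(n)>\eps\OPT(\hn)/2$, the ratio is at most $2+2/\eps$. Otherwise let $j\ge1$ be largest with $n\le q_j$, and let $A\le F$ consist of $n$ of the paths of $F^j$. Since $\OPT(n)>\eps2^{-j-1}\OPT(\hn)$, we have $c(A)\le4\OPT(n)$.

By Lemma~\ref{lem:path}, a player with fewer than $A_C$ predecessors in $C$ can cross $C$ for at most $c(A|C)$. Taking $C=G$ bounds the total payment by $n\,c(A)$.

Now put $\delta_C=F_C-A_C$. We claim that the first $A_C$ users of $C$ (all of them, if there are fewer) pay at most $(\delta_C+1)c(A|C)$ inside $C$. Again this is clear for an edge and is preserved by series composition. Let $C$ be the parallel composition of $C_1$ and $C_2$. At most $\delta_{C_1}$ of these players use $C_1$ without being among its first $A_{C_1}$ users. Each of them has fewer than $A_{C_2}$ predecessors in $C_2$, so she pays at most $c(A|C_2)$ inside $C$. The same holds with the parts exchanged. By induction, the total is at most
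\[
(\delta_{C_1}+1+\delta_{C_2})\,c(A|C_1)+(\delta_{C_2}+1+\delta_{C_1})\,c(A|C_2)=(\delta_C+1)\,c(A|C).
\]
For $C=G$ this is $(\delta+1)c(A)$.
\end{proof}

\subsection{Matching Lower Bounds for Parallel Links}
Theorem~\ref{thm:sp} gives a PoA of $O(1/\eps+\min\{\delta,n\})$. Neither term can be avoided, whether or not the protocol is ordered.

\begin{theorem}\label{thm:splower}
Consider any stable protocol for parallel links.
\begin{enumerate}
\item[(a)] If it is $(1+\eps)$-consistent, then for every $\hn\ge2$ there is a game with $\delta=1$ and PoA at least $1/(7\eps)$.
\item[(b)] If it is $\alpha$-consistent, then for all integers $1\le K\le\hn$ there is a game with $\delta\in\{K,2K\}$ and PoA at least $K/(6\alpha)$. For $K=\hn$ this is at least $n/(18\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A $(c,u)$-link costs $c$ at loads $1,\dots,u$. Above the capacity $u$, we make its cost so large that overloading it in any PNE below would either violate consistency or prove the bound. So we may assume that capacities are respected.

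(a) Take a $(3\eps,1)$-link, a $(1,2)$-link and, if $\hn>2$, an $(\eps/2,\hn-2)$-link. A PNE with $\hn$ players must use the second link. It cannot also use the first, because $1+3\eps>(1+\eps)(1+\eps/2)$. Some user of the second link pays at least $1/2$, so the solo price of the first is at least $1/2$. With $\hn-1$ players, one of the first two links is used. The payment is then at least $1/2$, while the optimum is at most $7\eps/2$.

(b) We may assume $K>6\alpha$. Let $M=K/(2\alpha)$. Take one $(M,K)$-link, $2K$ \emph{unit} links of type $(1,1)$ and, if $\hn>K$, a \emph{padding} link of type $(1/K,\hn-K)$. Suppose the claim fails. If there is a padding link, then $\hn-K$ players pay less than $1$ in a PNE, so they all use it. Hence its total charge when full is less than $1$.

Take a PNE with $\hn+2K$ players. All links are full. Let $y\ge1$ be the $K$-th smallest solo price of a unit link. If $y>M$, the total payment exceeds $KM$ and the optimum is at most $3K$. The PoA then exceeds $K/(6\alpha)$, a contradiction.

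If $y\le M$, keep only the $\hn$ players on the padding link and on the $K$ cheapest unit links. Each pays at most $y$. Moving to an emptied link costs at least $y$, and moving to any other link costs what it did before. So this is a PNE. Its cost is at least $K>\alpha(M+1/K)\ge\alpha\,\OPT(\hn)$, which contradicts consistency.
\end{proof}

\subsection{Impossibility for General Networks}
It was observed in~\cite{GKST} that online routing fails on the Braess graph, which left open whether other protocols could succeed. We rule out all of them by placing small Braess graphs inside a larger one.

\begin{theorem}\label{thm:imp}
There is a planar graph with twelve vertices such that, for every $\beta\ge1$, there are finite non-decreasing costs with the following property. Whatever the prediction, every stable protocol has PoA greater than $\beta$ in some symmetric game with at most eight players.
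\end{theorem}
\begin{proof}
A \emph{gadget} between $u$ and $v$ has two private vertices $x,y$, a \emph{spine} with edges $ux,xy,yv$, and two \emph{side edges} $uy,xv$. Take vertices $s,a,b,t$, ordinary edges $sb$ and $at$, and gadgets between the pairs $sa$, $ab$, $bt$ and $st$. This is $K_4$ with four edges replaced by gadgets, and it is planar. Every $s$--$t$ path crosses at least one gadget. Let $Z$ be the path formed by the spines of $sa$, $ab$ and $bt$.

Set $B=100\beta$. The ordinary edges cost $B$ at every positive load. At load one, the edges of $Z$ cost $1$, the spine edges of $st$ cost $B^2$, and the side edges cost $B^3$. Every gadget edge costs $B^4$ at larger loads. Using $Z$ and the four routes $sat$, $sbt$, $sbat$, $st$, we get
\[
\OPT(1)\le9,\qquad\OPT(2)\le2B+6,\qquad\OPT(4)\le4B^2,\qquad\OPT(8)\le9B^3.
\]
For the last bound, each gadget is crossed once along $uxv$ and once along $uyv$. Suppose that the PoA is at most $\beta$ for all sets of at most eight players, and let $\tau=4\beta B^2=B^3/25$.

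\emph{Solo prices.} A lone player pays at most $9\beta<B$ in a PNE. So she uses $Z$, and the solo prices on $Z$ sum to at most $9\beta$. Four players pay at most $\tau$ in total, so they use no side edge and share no gadget edge. Each gadget then carries exactly one of them. Hence the solo prices on the spine of $st$ sum to at most $\tau$.

\emph{Shared prices.} Call a pair of players \emph{compatible} on a gadget if one member of the pair is charged at most $\tau$ on each of the three spine edges when exactly this pair uses the edge. We claim that no eight players are pairwise compatible on the same gadget.

In a PNE, eight players pay at most $9\beta B^3<B^4$, so they share no gadget edge. Each gadget therefore carries exactly two of them, along $uxv$ and $uyv$, and both pay at least $B^3$ there. If these two were compatible, one of them could switch to the spine and pay at most $3\tau<B^3$ there. This proves the claim.

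If every pair of players were compatible on some gadget, Ramsey's theorem for four colors would contradict the claim. So there are players $i,j$ who are compatible on no gadget.

\emph{A bad equilibrium.} Let only $i$ and $j$ participate, with $i$ on $Z$ and $j$ on the spine of $st$. They pay at most $9\beta$ and $\tau$, respectively. A deviation costs more than $\tau$ if it uses a side edge or crosses a spine occupied by the other player. This covers all deviations of $j$. Any remaining deviation of $i$ uses an ordinary edge and costs at least $B>9\beta$. So the profile is a PNE, and its ratio is at least $3B^2/(2B+6)>\beta$, a contradiction.
\end{proof}

\section{Multicast Games: Logarithmic Dependence on the Error}\label{sec:multi}
Let $d$ be the shortest-path metric of $G$, let $R$ be the set of actual terminals, and let $H$ be the set of predicted ones. We include $s$ in both sets. All trees below lie in the metric closure of $G$ and contain $s$. For such a tree $T$, we write $c(T)$ for its weight, $d_T$ for distances along it, and $d(x,T)$ for the distance from $x$ to its nearest vertex. Note that $d(x,s)\le\OPT$ for all $x\in R$.

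As in~\cite{GKST}, an \emph{assignment} is a map $\eta$ from some $R'\subseteq R$ onto some $H'\subseteq H$. Its error pair is
\[
D=\sum_{x\in R'}d(x,\eta(x)),\qquad\delta=|R\setminus R'|+|H\setminus H'|.
\]
Our analysis needs only the quantity
\[
\lambda=\frac1{\OPT}\Big(\sum_{x\in R}d(x,H)+\sum_{h\in H}\min\{d(h,R),\OPT\}\Big).
\]
Assigned points contribute at most $D$ to each sum, and each outlier contributes at most $\OPT$. Thus $\lambda\le\delta+2D/\OPT$ for every assignment.

\subsection{Warm-Up: A Packing Lemma for Every Order}
Fix an order $\pi$ of $V$ that starts at $s$. Order the players by their terminals, breaking ties in a fixed way, and use the budget-balanced ordered protocol. The first user of each edge then pays for all of it.

For $x\in R\setminus\{s\}$, let $r_x$ be the distance from $x$ to the nearest earlier vertex of $R$. Write $r(X)=\sum_{x\in X}r_x$. The first player at $x$ can walk to that vertex and follow an earlier player to $s$ for free. Later players at $x$ pay nothing. Hence every PNE costs at most $r(R\setminus\{s\})$. We also have
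\begin{equation}\label{eq:sep}
0<r_x\le\OPT\qquad\text{and}\qquad d(x,y)\ge\min\{r_x,r_y\}\quad\text{for }x\ne y.
\end{equation}

\begin{lemma}\label{lem:pack}
Let $f:V\to\mathbb R_{\ge0}$ satisfy $|f(x)-f(y)|\le d(x,y)$ for all $x,y$. For every $C\ge1$ and every integer $k\ge0$,
\[
r\big(\{x\in R\setminus\{s\}:\ r_x/C\le f(x)<2^kr_x\}\big)\le6(4C+k)\,\OPT.
\]
\end{lemma}
\begin{proof}
Fix $a>0$ and let $X=\{x:ar_x\le f(x)<2ar_x\}$. We show that
\begin{equation}\label{eq:class}
r(X)\le6\max\{1,1/a\}\,\OPT.
\end{equation}
By~\eqref{eq:sep} we may assume $|X|\ge2$. Put $A=\max\{1,a\}$ and $b_x=f(x)/(6A)$. Take distinct $x,y\in X$ with $f(x)\ge f(y)$. If $f(y)\le\frac23f(x)$, then $d(x,y)\ge f(x)/3$. Otherwise~\eqref{eq:sep} gives $d(x,y)\ge f(y)/(2a)\ge f(x)/(3a)$. In both cases
\[
d(x,y)\ge f(x)/(3A)\ge b_x+b_y.
\]
Shortcutting the doubled optimal tree gives a closed tour of $X$ of length at most $2\OPT$. Summing along this tour yields $\sum_{x\in X}b_x\le\OPT$. Since $r_x\le6(A/a)b_x$, we obtain~\eqref{eq:class}.

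Now sum~\eqref{eq:class} over $a=2^u$ for integers $-\lceil\log C\rceil\le u<k$. The values $u<0$ contribute at most $24C\,\OPT$, and the others at most $6k\,\OPT$.
\end{proof}

Taking $f\equiv\OPT$, $C=1$ and $k=\lceil\log n\rceil$ covers all terminals with $r_x>\OPT/n$. This recovers the known $O(\log n)$ robustness of every order. For our purposes, the important feature of the lemma is that $C$ and $k$ enter additively.

\subsection{Cost-Sharing Mechanism with Predictions}
We use the following theorem of Khuller, Raghavachari and Young~\cite[Theorem~1]{KRY}. For every $\gamma>0$, a connected rooted graph with non-negative weights has a spanning tree that weighs at most $1+\gamma$ times the minimum spanning tree and stretches each distance to the root by at most $1+2/\gamma$. Such a tree can be found in polynomial time.

\begin{lemma}\label{lem:last}
For trees $W,T$ and $\gamma>0$, there is a tree $W'\supseteq W$ on $V(W)\cup V(T)$ such that $c(W')\le c(W)+(1+\gamma)c(T)$ and $d_{W'}(v,W)\le(1+2/\gamma)\,d(v,W)$ for all $v\in V(W')$.
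\end{lemma}
\begin{proof}
In the complete graph on $V(W)\cup V(T)$, contract $V(W)$ to a root. The distance from $v$ to the root is $d(v,W)$, and the image of $T$ is connected and spanning. Apply the theorem and undo the contraction.
\end{proof}

\paragraph{Cost-Sharing Mechanism.}
Let $p=\lceil8/\eps\rceil$. For $i\ge1$, let $k_i=p\,6^i$ and $K_i=2^{k_i}$. Let $\gamma_0=1/p$, and let $\gamma_j=1/2$ for $j\ge1$.

\begin{enumerate}
\item \emph{Summarize the prediction.} Let $T_0$ be a minimum Steiner tree of $H$, and let $\Phi_0=c(T_0)$. For $i\ge1$, obtain $H_i$ by deleting from $H$ its $K_i$ points farthest from $s$ (all of $H$, if $|H|\le K_i$). Let $T_i$ be a tree attaining
\[
\Phi_i=\min_T\Big\{c(T)+\frac1{K_i}\sum_{h\in H_i}d(h,T)\Big\}.
\]
\item \emph{Select summaries.} Let $i_0=0$. While $\Phi_{i_j}>0$, let $i_{j+1}$ be the smallest $i>i_j$ with $\Phi_i\le\gamma_j\Phi_{i_j}$. Since $\Phi_i=0$ for large $i$, this ends at an index $m$ with $\Phi_{i_m}=0$.
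\item \emph{Nest them.} Let $U_m=T_{i_m}=\{s\}$. For $j=m-1,\dots,0$, let $U_j$ be the tree given by Lemma~\ref{lem:last} for $W=U_{j+1}$, $T=T_{i_j}$ and $\gamma=\gamma_j$. Attach every vertex outside $U_0$ as a leaf to its nearest vertex of $U_0$, and call the resulting tree $U$.
\item \emph{Order the players.} Use the budget-balanced ordered protocol in which $\pi$ is the order of first visits in a depth-first search of $U$ from $s$.
\end{enumerate}

The mechanism depends only on the weighted graph, $H$ and $\eps$. It needs no estimate of the error or of $\OPT$.

\begin{theorem}\label{thm:main}
This mechanism is stable and budget-balanced. For every set of players and every assignment with error pair $(D,\delta)$, its PoA is at most each of the following:
\begin{enumerate}
\item[(a)] $2+\eps+(4+\eps)D/\OPT$, provided that $\delta=0$;
\item[(b)] $O(1/\eps+\log(1+\lambda))$, and hence $O(1/\eps+\log(1+\delta+D/\OPT))$;
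\item[(c)] $O(\log(n+1))$.
\end{enumerate}
In particular, the PoA is at most $2+\eps+O\big(\eps^{-1}\log(1+\delta+D/\OPT)\big)$.
\end{theorem}

The proof uses two more lemmas. The first says that the single order $\pi$ approximately follows every one of the trees $U_j$.

\begin{lemma}\label{lem:follow}
We have $c(U_0)\le(1+\eps/2)\Phi_0$, and $c(U_j)\le3\Phi_{i_j}$ for all $j$. Moreover, for all $j$ and all $X\subseteq R\setminus\{s\}$,
\[
r(X)\le2c(U_j)+2C_j\sum_{x\in X}d(x,U_j),
\]
where $C_0=1$ and $C_j\le p\,6^j$.
\end{lemma}
\begin{proof}
For $j\ge1$, each selected value is at least twice the next, so $c(U_j)\le\frac32\sum_{l\ge j}\Phi_{i_l}\le3\Phi_{i_j}$. It follows that $c(U_0)\le(1+1/p)\Phi_0+3\Phi_0/p\le(1+\eps/2)\Phi_0$.

Let $\alpha_j=1+2/\gamma_j$, and define $C_0=1$ and $C_{j+1}=(1+\alpha_j)C_j+\alpha_j$. Since $\alpha_0=2p+1$ and $\alpha_j=5$ afterwards, we have $C_j+1=(4p+4)6^{j-1}\le p\,6^j$ for $j\ge1$.

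We claim that $d_U(x,U_j)\le C_j\,d(x,U_j)$ for all $x\in V$. This holds for $j=0$ by construction. Suppose it holds for $j$, and let $y$ be the vertex of $U_j$ nearest to $x$ along $U$. Then
\begin{align*}
d_U(x,U_{j+1})&\le d_U(x,y)+\alpha_j\,d(y,U_{j+1})\\
&\le(1+\alpha_j)\,d_U(x,y)+\alpha_j\,d(x,U_{j+1})\le C_{j+1}\,d(x,U_{j+1}),
\end{align*}
where the last step uses $d(x,U_j)\le d(x,U_{j+1})$. This proves the claim.

Finally, list $X\cup\{s\}$ in the order $\pi$. Each $r_x$ is at most the distance from $x$ to the previous vertex of the list. Consider the subtree of $U$ formed by $U_j$ and the paths from $X$ to $U_j$. The depth-first walk, restricted to this subtree, visits the list in order and traverses each edge twice. So $r(X)\le2c(U_j)+2\sum_{x\in X}d_U(x,U_j)$.
\end{proof}

The second lemma says that one of these trees is both short and close to the prediction.

\begin{lemma}\label{lem:level}
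If $i\ge1$ and $K_i\ge\lambda$, then there is an index $j\le i$ with
\[
c(U_j)\le9p\,\OPT\qquad\text{and}\qquad\sum_{h\in H}\min\{d(h,U_j),\OPT\}\le(3p+1)K_i\,\OPT.
\]
\end{lemma}
\begin{proof}
A predicted point with $d(h,s)>2\OPT$ has $d(h,R)>\OPT$. There are at most $\lambda\le K_i$ such points, so none lies in $H_i$. Every $h\in H_i$ thus has $d(h,R)\le d(h,s)\le2\OPT$, and so $d(h,R)\le2\min\{d(h,R),\OPT\}$. Using the optimal Steiner tree of $R$ as a candidate for $T_i$, we get
\[
\Phi_i\le\OPT+2\lambda\OPT/K_i\le3\OPT.
\]

Let $j$ be largest with $i_j\le i$, so that $j\le i$. We claim that $\Phi_{i_j}\le p\,\Phi_i$. This is trivial if $i_j=i$ or $j=m$. Otherwise $i_j<i<i_{j+1}$, and the selection rule gives $\Phi_i>\gamma_j\Phi_{i_j}\ge\Phi_{i_j}/p$. Hence $\Phi_{i_j}\le3p\,\OPT$, and Lemma~\ref{lem:follow} gives the bound on $c(U_j)$.

If $j=0$, the sum in the statement is zero. Otherwise $U_j$ contains all vertices of $T_{i_j}$, so the points of $H_{i_j}$ contribute at most $K_{i_j}\Phi_{i_j}$. The deleted points contribute at most $K_{i_j}\OPT$. Since $K_{i_j}\le K_i$, the lemma follows.
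\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stability, budget balance and (c) hold for every order. If $\delta=0$, then joining each predicted point to a terminal assigned to it shows that $\Phi_0\le\OPT+D$. Also $\sum_{x\in R}d(x,U_0)\le D$. Lemma~\ref{lem:follow} with $j=0$ now bounds the cost of a PNE by $(2+\eps)(\OPT+D)+2D$, which proves (a).

For (b), let $i\ge1$ be smallest with $K_i\ge\lambda$, and write $k=k_i$ and $K=K_i=2^k$. By minimality,
\[
p\le k\le6\max\{p,\log(1+\lambda)\}.
\]
Take $j\le i$ from Lemma~\ref{lem:level} and set $g(x)=d(x,U_j)$. Note that $C_j\le k$. We cover $R\setminus\{s\}$ by five sets and show that each has $r(X)=O(k)\,\OPT$.

\paragraph{Expensive terminals: $r_x>\OPT/K$.}
Apply Lemma~\ref{lem:pack} with $f\equiv\OPT$ and $C=1$.

\paragraph{Terminals far from the prediction: $d(x,H)\ge r_x/3$.}
Lemma~\ref{lem:pack} with $f=d(\cdot,H)$ and $C=3$ covers those with $d(x,H)<Kr_x$. The others contribute at most $\sum_{x\in R}d(x,H)/K\le\lambda\OPT/K\le\OPT$.

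\paragraph{Terminals close to the tree: $g(x)<r_x/(4k)$.}
For this set $X$, Lemma~\ref{lem:follow} gives $r(X)\le2c(U_j)+r(X)/2$. Hence $r(X)\le4c(U_j)\le36p\,\OPT$.

\paragraph{Terminals at moderate distance from the tree: $r_x/(4k)\le g(x)<2Kr_x$.}
Lemma~\ref{lem:pack} with $f=g$, $C=4k$ and exponent $k+1$ bounds their contribution by $6(17k+1)\OPT$.

\paragraph{The remaining terminals.}
These satisfy $r_x\le\OPT/K$, $d(x,H)<r_x/3$ and $g(x)\ge2Kr_x$. Charge each such $x$ to a nearest predicted point $h$. Since $g(h)\ge g(x)-r_x/3\ge Kr_x$, we have
\[
r_x\le\min\{g(h),\OPT\}/K.
\]
Suppose that distinct $x,y$ with $r_x\ge r_y$ are charged to the same point. By~\eqref{eq:sep}, $r_y\le d(x,y)<(r_x+r_y)/3$, so $r_y<r_x/2$. The values charged to one point therefore sum to at most twice the largest of them. By Lemma~\ref{lem:level}, the remaining terminals contribute at most
\[
\frac2K\sum_{h\in H}\min\{g(h),\OPT\}\le2(3p+1)\OPT.
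\]

Summing over the five sets proves (b). For the last assertion, let $z=\delta+D/\OPT$. If $z<1$, then $\delta=0$ and $z\le\log(1+z)$, so (a) applies. If $z\ge1$, then $\log(1+z)\ge1$, so (b) applies.
\end{proof}

\paragraph{Running Time.}
Computing $T_i$ is a single-sink rent-or-buy problem, and it is needed only while $K_i<|H|$. We may use the $4.55$-approximation of~\cite{SK} for these trees and the $1.39$-approximation of~\cite{BGRS} for the Steiner tree $T_0$, letting each $\Phi_i$ be the value of the computed tree. This changes only the constants in Lemma~\ref{lem:level}, and it multiplies the bound in (a) by at most $1.39$. For small fixed $\eps$ we obtain a polynomial-time mechanism that satisfies (b) and (c) and has consistency below $2.8$.

\subsection{Lower Bounds}
Christodoulou and Sgouritsa~\cite{CS} call a protocol \emph{universal} if it is designed from the graph alone and satisfies the budget-balance, separability and stability axioms of~\cite{CRV}. This class includes all budget-balanced ordered protocols designed from the graph. They prove that, for arbitrarily large $k$, there is a graph on which every universal protocol has PoA $\Omega(\log k)$ for some set of at most $k$ terminals. Part (a) below is a direct consequence, and part (b) is the usual star example.

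\begin{theorem}
\begin{enumerate}
\item[(a)] Consider a mechanism that selects a universal protocol for each prediction. For arbitrarily large $k$, it has PoA $\Omega(\log k)$ on an instance that has both an assignment with $\delta=0$ and $D\le k\,\OPT$, and an assignment with $D=0$ and $\delta\le k$.
\item[(b)] No budget-balanced ordered protocol has consistency below $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Use the graph of~\cite{CS} with $H=\{s\}$. For the first assignment, map every terminal to $s$. For the second, leave every terminal other than $s$ unassigned.

(b) Join $s$ and $n$ terminals to a center by edges of cost $1$, and join each terminal to $s$ by an edge of cost $2-1/n$. In any order, each player's cheapest choice is her direct edge. The total is $2n-1$, while $\OPT\le n+1$.
\end{proof}

\section{Conclusion and Future Directions}
At constant consistency, the two classes of games respond very differently to errors. With general costs on series-parallel graphs, a linear loss is unavoidable, and on general graphs no guarantee survives. In multicast games, ordered protocols lose only the logarithm of the error, whether it consists of missing terminals or misplaced ones.

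Some gaps remain. We do not know whether a multicast protocol can combine consistency exactly $2$ with logarithmic dependence on the error, or whether the additive $1/\eps$ in Theorem~\ref{thm:main} is necessary, as it is in Theorem~\ref{thm:sp}. It would also be interesting to characterize the graphs that admit a bounded price of anarchy for all cost functions. This class contains the series-parallel graphs, and by Theorem~\ref{thm:imp} it does not contain all planar graphs.

\end{document}
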